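\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\xx}{{\mathbf x}}
\newcommand{\yy}{{\mathbf y}}
\newcommand{\zz}{{\mathbf z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\argmax}{\mathop{\rm arg\,max}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}
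\title[The law of the coalescence time]{The law of the coalescence time in exponential last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact identity for two semi-infinite geodesics in last-passage percolation with exponential weights: the truncated mean of their coalescence time is the covariance between a Busemann increment and the displacement of one geodesic. It yields a closed formula for the limit law, in terms of a Brownian motion and an Airy$_2$ process. The formula holds with vanishing relative error, uniformly in the distance between the starting points, down to neighbouring sites. We also find the sharp constant in each of the two tails.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
In planar last-passage percolation (LPP) with exponential weights, semi-infinite geodesics with a common fixed direction coalesce \cite{Co,FePi}. This article is about the time that this takes. Let $T_m$ be the second coordinate of the point where the geodesics with direction $(1,1)$ started at $(m,0)$ and $(0,m)$ meet, and put
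$$\G(r):=\liminf_{m\to\infty}\P\left(T_m>2^{-5/2}r\,m^{3/2}\right).$$
Pimentel \cite{Pi} found a duality between $T_m$ and the exit points of the stationary model. He deduced that $\G(r)\geq 1-Cr^2$ and that $\G(r)\geq\P(|U|\leq r^{-2/3})$, where $U$ is the limit of the rescaled exit point. He conjectured that $\G$ is a true limit, described by the Airy sheet, and that $r^{2/3}\G(r)$ converges as $r\to\infty$.

The order of each tail has since been found. Basu, Sarkar and Sly \cite{BaSaSl} proved that $\G(r)$ is of order $r^{-2/3}$ for large $r$. Sepp\"al\"ainen and Shen \cite{SeSh} proved that $-\log(1-\G(r))$ is of order $r^{-2}$ for small $r$. The model converges to the directed landscape \cite{DaVi2}, and Bhatia \cite{Bh2} carried the duality over to that limit.

The closest results to ours are recent and come from Gaussian integration by parts. Following Gu and Quastel \cite{GuQu}, Rassoul-Agha, Shen, Zhang and Zheng \cite{RSZZ} related meeting probabilities to free energy covariances in the O'Connell--Yor polymer and in Brownian LPP. Gu, Quastel and Xian \cite{GuQuXi} and Zhang \cite{Zh} obtained such relations in the directed landscape. For \emph{flat} terminal data they give the coalescence probability through the Airy$_1$ covariance, with sharp constants in both tails. For semi-infinite geodesics of the landscape, Zhang \cite{Zh} writes the law of the coalescence time as a mixed derivative of the variance of a height increment, where one derivative is in the strength of a Brownian boundary. He also shows that the tail is asymptotic to $\lambda_1\ell t^{-2/3}$ at separation $\ell$, where $\lambda_1$ is an expected number of exit points whose value is not computed.

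We start from a different identity, which is exact on the lattice and involves only the stationary model (Theorem \ref{thm:identity}). It leads to a formula for $\G$ that contains one Brownian motion and one Airy$_2$ process, and to the asymptotics of $\P(T_m>N)$ uniformly over \emph{all} $m\geq1$ (Theorem \ref{thm:law}). This includes the range $m=o(N^{2/3})$, whose leading term is not given by weak convergence to the landscape. We then show that
$$\lim_{r\to\infty}r^{2/3}\G(r)=\tfrac{32}{9}\,\E U^2\qquad\mbox{and}\qquad\lim_{r\to0}r^2\log\left(1-\G(r)\right)=-\tfrac{16}{27}$$
(Theorems \ref{thm:slow} and \ref{thm:fast}). The conjectures of \cite{Pi} on $\G$ follow, as does the value $\lambda_1=\frac{16}9\E U^2$.

\subsection*{Overview}
Sections \ref{sec:identity} and \ref{sec:law} contain the statements, and Section \ref{sec:proofs} the proofs. Section \ref{sec:final} connects the limit law with the Airy sheet and with Fredholm determinants, and lists what is left open.

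\subsection{An identity for the coalescence time}\label{sec:identity}
Let $(W_\xx)_{\xx\in\ZZ^2}$ be independent exponential variables of mean one. Write $L(\xx,\yy)$ for the largest weight of an up-right path from $\xx$ to $\yy$, both ends included. Let $\gamma(\xx)$ be the semi-infinite geodesic from $\xx$ with direction $(1,1)$, and let $\cc(\xx,\yy)$ be the first common vertex of $\gamma(\xx)$ and $\gamma(\yy)$. The \emph{Busemann function} is
$$H(\xx):=L(\xx,\cc)-L(\0,\cc)\,,\qquad\cc=\cc(\0,\xx)\,.$$
We call $x(1)+x(2)$ the \emph{level} of $\xx$, and $\pi(\xx):=x(1)-x(2)$ its \emph{position}.

Let a walker follow $\gamma(\0)$, resting for a time $W_\zz$ at each vertex $\zz$. It arrives at $\zz$ at time $-H(\zz)$. Denote by $Q_t$ its position at time $t$, and by
$$\tau_\yy:=-H(\cc(\0,\yy))$$
the time at which it joins $\gamma(\yy)$.

\begin{thm}\label{thm:identity}
Let $\yy\neq\0$ satisfy $y(1)\geq0\geq y(2)$, and let $0\leq s\leq t$. If $\Phi$ is Lipschitz on $\R$ and constant on $(-\infty,-s]$, then
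\begin{equation}\label{identity}
\E\left[\Phi'(H(\yy))\,(\tau_\yy\wedge t-\tau_\yy\wedge s)\right]=\E\left[\Phi(H(\yy))\,(Q_t-Q_s)\right].
\end{equation}
In particular, for $\yy=(0,-k)$ with $k\geq1$, we have $H(\yy)>0$ and
$$\E\left[\tau_\yy\wedge t\right]=\E\left[H(\yy)\,Q_t\right].$$
\end{thm}

\subsection*{A few words about the proof.}
Cut the plane along a level set of $H$, which is a configuration of the totally asymmetric simple exclusion process (TASEP). Each geodesic crosses the cut at a corner. Coalescence is detected by an antisymmetric form in the derivatives with respect to the waiting times at the corners. When this form is integrated by parts, the boundary terms telescope and only the velocity of the walker remains. Antisymmetric forms also lie behind the Gaussian identities of \cite{GuQu,RSZZ}. The right side of \eqref{identity} involves a single geodesic, and the duality of \cite{Pi} turns it into a quantity with a known scaling limit.

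\subsection{The limit law and its tails}\label{sec:law}
Let $B$ be a two-sided Brownian motion with $B(0)=0$ and variance $2$ per unit length, and let $\cA$ be an independent Airy$_2$ process. Set
$$\cF(u):=B(u)+\cA(u)-u^2\,,\qquad U:=\argmax_{u\in\R}\cF(u)\,.$$
The maximizer is a.s. unique \cite{Pi}. Define
\begin{equation}\label{defp}
\beta(v):=\E\,B(U+v)\,,\qquad p(\ell):=2\int_0^\ell\beta(v)\,dv-\frac43\,\ell\,\beta(\ell)\,.
\end{equation}

\begin{thm}\label{thm:law}
The function $p$ is continuous, nondecreasing and positive on $(0,\infty)$, with $p(0+)=0$ and $p(\infty)=1$. Moreover,
$$\lim_{N\to\infty}\ \sup_{m\geq1}\left|\frac{\P(T_m>N)}{p\left(m(2N)^{-2/3}\right)}-1\right|=0\,.$$
In particular $T_m/(2^{-5/2}m^{3/2})$ converges in law, and $\G(r)=p(2r^{-2/3})$.
\end{thm}

\begin{thm}\label{thm:slow}
Let $\lambda:=\frac{16}{9}\E U^2$. Then $p(\ell)\sim\lambda\ell$ as $\ell\to0$. Hence $r^{2/3}\G(r)\to2\lambda$ as $r\to\infty$, and
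$$\P(T_m>N)\sim\lambda\,m\,(2N)^{-2/3}\quad\mbox{ whenever }N\to\infty\mbox{ and }1\leq m=o(N^{2/3})\,.$$
\end{thm}

The density of $U$ is the stationary KPZ scaling function \cite{Pi2}. Its second moment was evaluated numerically by Pr\"ahofer and Spohn \cite{PrSp} as $0.5105\dots$, which gives $\lambda\approx0.908$. The proof also shows that the origin lies on a geodesic started $n$ levels below it with probability asymptotic to $\lambda n^{-2/3}$; see \cite{BaBaBh} for the order of this probability.

\begin{thm}\label{thm:fast}
As $\ell\to\infty$, $\log(1-p(\ell))\sim-\frac{2}{27}\ell^3$. Equivalently,
$$1-\G(r)=\exp\left\{-\left(\tfrac{16}{27}+o(1)\right)r^{-2}\right\}\quad\mbox{ as }r\to0\,.$$
\end{thm}

\section{Integration by parts, duality and scaling}\label{sec:proofs}

\subsection{Busemann functions and the exclusion process}
We use three known properties of $H$; see \cite{CaPi}, \cite[Sections 2.1--2.2]{Pi} and \cite{Se}.

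\smallskip\noindent{\bf (H1)} We have $H(\xx)=W_\xx+\max\{H(\xx+\ee_1),H(\xx+\ee_2)\}$, and $\gamma(\xx)$ steps to the neighbour attaining the maximum. The increments of $H$ are invariant in law under translations and under exchange of the axes. Those at levels $\geq k$ depend only on the weights at levels $\geq k$. The increments $H(\xx)-H(\xx+\ee_i)$ on the edges of a down-right path are independent exponentials of mean $2$.

\smallskip\noindent{\bf (H2)} The fields $(-H(-\xx))_{\xx\in\ZZ^2}$ and $(H(\xx))_{\xx\in\ZZ^2}$ have the same law.

\smallskip\noindent{\bf (H3)} Up to a rotation by $180$ degrees, $H$ has the law of the particle-hole exchange times of the stationary TASEP of density $1/2$, under the Palm measure of a jump at the origin at time zero.

\smallskip
We need (H3) in the language of corner growth. A \emph{region} is a set $A\subset\ZZ^2$ with $A+\ee_i\subset A$ for $i=1,2$, whose boundary is a staircase that turns infinitely often in both directions. Let $h(j)$ be the lowest level of a site of $A$ at position $j$, and let $\sigma_j:=h(j+1)-h(j)\in\{-1,1\}$. A site $\zz\notin A$ is \emph{addable} if $\zz+\ee_1,\zz+\ee_2\in A$. A site $\zz\in A$ is \emph{removable} if $\zz-\ee_1,\zz-\ee_2\notin A$. These occur at position $j$ when $(\sigma_{j-1},\sigma_j)$ equals $(1,-1)$ and $(-1,1)$, respectively. Thus
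\begin{equation}\label{gradient}
\1\{\mbox{addable site at }j\}-\1\{\mbox{removable site at }j\}=\tfrac12(\sigma_{j-1}-\sigma_j)\,.
\end{equation}
For an addable site $\zz$ at position $k$, put
$$V(A,\zz):=\1\{\zz+\ee_1\mbox{ removable}\}-\1\{\zz+\ee_2\mbox{ removable}\}=\tfrac12(\sigma_{k+1}+\sigma_{k-2})\,.$$

Let $\nu$ be the $\sigma$-finite measure on regions under which $h(0)$ has counting measure on $2\ZZ$ and the $\sigma_j$ are independent fair signs. Take $A_0$ according to $\nu$. Add each addable site at rate one as time increases, and remove each removable site at rate one as time decreases. The slopes of $(A_t)_{t\in\R}$ form the stationary TASEP. Let $G(\zz)$ be the time at which $\zz$ is added, and let $\MM$ be the resulting measure. Summing over $h(0)$ amounts to summing over the jumps at position $0$, which have intensity $1/4$. So (H3) and Campbell's formula give
\begin{equation}\label{palm}
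\int F(G)\,d\MM=\frac14\int_\R\E\,F(H+t)\,dt\,.
\end{equation}
Given $A_0=A$, the field $G\vee0$ is distributed as $L_A$, where
$$L_A=0\mbox{ on }A\,,\qquad L_A(\xx)=\omega_\xx+\max\{L_A(\xx+\ee_1),L_A(\xx+\ee_2)\}\mbox{ for }\xx\notin A\,,$$
and the $\omega_\xx$ are independent exponentials of mean one. For $\xx\notin A$, $L_A(\xx)$ is a maximum over the finitely many paths from $\xx$ to addable sites. We write $Z(\xx)$ for the last site of the maximizing path.

\subsection{Proof of the identity}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Assume first that $\Phi'\in C_c^\infty((-s,\infty))$. Let $\varphi\in C_c^\infty((s,\infty))$ and $\phi(u):=\int_0^u\varphi$. For a fixed region $A$ consider
$$f:=\phi(L_A(\0))\,,\qquad g:=\Phi(L_A(\yy)-L_A(\0))\,.$$
For addable $\zz$ let $\partial_\zz$ be the derivative in $\omega_\zz$, and put $J(A,\zz):=\E[g\,\partial_\zz f]$. Omitting the arguments of $\varphi$ and $\Phi'$, we have
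$$\partial_\zz f=\varphi\,\1\{Z(\0)=\zz\}\,,\qquad\partial_\zz g=\Phi'\left(\1\{Z(\yy)=\zz\}-\1\{Z(\0)=\zz\}\right).$$
Note that $\varphi\,\Phi'=0$ unless both $\0$ and $\yy$ lie outside $A$.

\smallskip\noindent\emph{Step 1: two corners.} For distinct addable sites $\zz,\zz'$ we claim that
\begin{multline}\label{twocorners}
\E\left[\partial_\zz f\,\partial_{\zz'}g-\partial_{\zz'}f\,\partial_\zz g\right]\\
=\left[J(A,\zz)-J(A\cup\{\zz'\},\zz)\right]-\left[J(A,\zz')-J(A\cup\{\zz\},\zz')\right].
\end{multline}
For smooth $f$ and $g$ the integrand equals $\partial_{\zz'}(g\,\partial_\zz f)-\partial_\zz(g\,\partial_{\zz'}f)$. An exponential variable $\omega$ satisfies $\E F'(\omega)=\E F(\omega)-F(0)$, and setting $\omega_{\zz'}=0$ turns $L_A$ into $L_{A\cup\{\zz'\}}$. This gives \eqref{twocorners} formally.

To justify it, replace each maximum over paths by $\epsilon\log\sum\exp(\cdot/\epsilon)$ and let $\epsilon\to0$. The first derivatives stay bounded, and they converge wherever the maximizing paths are unique. Uniqueness holds a.s. also on the face $\omega_{\zz'}=0$, because distinct paths to addable sites remain distinct when $\zz'$ is deleted. The same is true on the face $\omega_\zz=0$.

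\smallskip\noindent\emph{Step 2: all corners.} Sum \eqref{twocorners} over $-K\leq\pi(\zz)<\pi(\zz')\leq K$ and integrate against $\nu$. By planarity, $Z(\yy)\neq Z(\0)$ implies $\pi(Z(\yy))>\pi(Z(\0))$. Hence, as $K\to\infty$, the left side tends to
\begin{equation}\label{leftside}
\int\E\left[\varphi\,\Phi'\,;\,Z(\0)\neq Z(\yy)\right]d\nu\,.
\end{equation}
The convergence is dominated, since $\int\E|\varphi|\,d\nu<\infty$ by \eqref{palm}. For the same reason $\int\sum_\zz|J(A,\zz)|\,d\nu<\infty$. The right side is
$$\int\sum_{\zz\neq\zz'}\sgn\left(\pi(\zz')-\pi(\zz)\right)\left[J(A,\zz)-J(A\cup\{\zz'\},\zz)\right]d\nu\,,$$
where both sites are addable with positions in $[-K,K]$.

Distinct addable sites have positions at least $2$ apart. Adding the site at position $j$ is a $\nu$-preserving bijection from the regions with an addable site at $j$ onto those with a removable site at $j$. It does not affect the addable sites at distance at least $2$ from $j$. We make this change of variables in the terms $J(A\cup\{\zz'\},\zz)$. By \eqref{gradient}, the right side becomes
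$$\int\sum_{|\pi(\zz)|\leq K}J(A,\zz)\sum_{|j|\leq K,\ |j-\pi(\zz)|\geq2}\sgn(j-\pi(\zz))\,\tfrac12(\sigma_{j-1}-\sigma_j)\,d\nu\,.$$
The inner sum is bounded. For $|\pi(\zz)|<K$ it telescopes to
$$V(A,\zz)-\tfrac12(\sigma_K+\sigma_{-K-1})\,.$$
For any $F\in L^1(\nu)$ we have $\int F\sigma_j\,d\nu\to0$ as $|j|\to\infty$, by approximation with cylinder functions. Therefore \eqref{leftside} equals
\begin{equation}\label{rightside}
\int\sum_\zz J(A,\zz)V(A,\zz)\,d\nu=\int\E\left[\varphi\,g\,V(A,Z(\0))\right]d\nu\,.
\end{equation}

\smallskip\noindent\emph{Step 3: back to the walker.} Apply \eqref{palm} to \eqref{leftside} and \eqref{rightside}. If $G=H+t$ with $t>s$, then $g=\Phi(H(\yy))$, because $\Phi$ is constant on $(-\infty,-s]$. For a.e. $t$, the region $A_0$ is $\{H<-t\}$ and $Z(\0)$ is the site of the walker at time $t$. If $\Phi'(H(\yy))\neq0$, then $Z(\0)\neq Z(\yy)$ exactly when $\tau_\yy>t$. Writing $V_t:=V(\{H<-t\},Z(\0))$, and using that $\varphi$ is arbitrary, we obtain
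\begin{equation}\label{velocity}
\E\left[\Phi'(H(\yy))\,;\,\tau_\yy>t\right]=\E\left[\Phi(H(\yy))\,V_t\right]\quad\mbox{ for a.e. }t>s\,.
\end{equation}

By (H3) and the Markov property of the reversed TASEP, each removable site leaves $\{H<-t\}$ at rate one with respect to the filtration generated by $H\vee(-t)$, $t\geq0$. The walker jumps from $\zz$ to $\zz+\ee_i$ exactly when $\zz+\ee_i$ leaves. So it jumps at rate at most $2$, and $Q_t-\int_0^tV_u\,du$ is a martingale. Since $\Phi(H(\yy))$ is measurable at time $s$, integrating \eqref{velocity} gives \eqref{identity}. The general case follows by bounded a.e. approximation of $\Phi'$, as $H(\yy)$ has a density and all moments.
\end{proof}

\subsection{Duality along antidiagonals}
Write $H_k(j)$ for the value of $H$ at level $k$ and position $j\equiv k$ (mod $2$). Put
$$\Delta_k(j):=H_k(j+1)-H_k(j-1)\,,\qquad S_k(j):=H_k(j)-H_k(k\bmod2)\,.$$
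For fixed $k$ the $\Delta_k(j)$ are independent with density $\frac14e^{-|u|/2}$, so $\E|\Delta|=2$ and $\E\Delta^2=8$. For even $i$, let $X_n^i$ be the position at level $n$ of the geodesic started at level $0$ and position $i$, and let $X_n:=X_n^0$. By (H1),
$$X^i_{k+1}=X^i_k+\sgn\Delta_{k+1}(X^i_k)\,.$$
The next lemma is the self-duality of \cite{Pi} in these coordinates.

\begin{lem}\label{lem:dual}
Fix $n\geq1$ and $b\equiv n+1$. The field
$$\hat H_k(j):=H_{n+1}(b)-H_{n+1-k}(b+j)$$
has the law of $H$, and $\hat\Delta_k(j)=-\Delta_{n+1-k}(b+j)$. For every even $i$,
\begin{equation}\label{dual}
X^i_n>b\iff i>b+\hat X_n\,,
\end{equation}
where hats denote the objects built from $\hat H$.
\end{lem}

\begin{proof}
The law is given by (H1) and (H2). The path $Y_k:=b+\hat X_k$ satisfies $Y_{k+1}=Y_k-\sgn\Delta_{n-k}(Y_k)$. For $0\leq k<n$ let $u=X_k^i$ and $w=Y_{n-k-1}$, which have the same parity. Then
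\begin{align*}
X^i_k-Y_{n-k}&=u-w+\sgn\Delta_{k+1}(w)\,,\\
X^i_{k+1}-Y_{n-k-1}&=u-w+\sgn\Delta_{k+1}(u)\,.
\end{align*}
These are equal if $u=w$, and otherwise both have the sign of $u-w$. So $X_k^i-Y_{n-k}$ has the same sign at $k=0$ and at $k=n$.
\end{proof}

Let $\cZ_n:=\{X_n^i:i\mbox{ even}\}$ and $\cY_n:=\{i\mbox{ odd}:X_n^{i-1}\neq X_n^{i+1}\}$. By \eqref{dual}, $\cY_n$ is the set of the points $b+\hat X_n$ as $b$ varies. So the two stationary sets have the same law, up to a shift. For a block $I$ of $m$ consecutive positions at level $n$, this gives the duality formula
\begin{equation}\label{void}
q_n(m):=\P(X_n^0\neq X_n^{2m})=\P(\cZ_n\cap I\neq\emptyset)\,.
\end{equation}

We need a second consequence. Suppose that $\E\psi(\Delta)=0$, and let $F$ be any function. Write $F(X_n)$ as a sum of its increments, apply \eqref{dual} to each term, and replace $b$ by $-b$. This gives
\begin{multline}\label{transport}
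\E\left[\psi(\Delta_k(a))F(X_n)\right]\\
=\sum_{|b|<n}\left(F(1-b)-F(-1-b)\right)\E\left[\psi(-\Delta_{n+1-k}(a+b))\,;\,X_n<b\right],
\end{multline}
where $b\equiv n+1$. When $\psi$ and $F$ are the identity, the sum telescopes:
\begin{equation}\label{transport1}
\E\left[\Delta_k(a)X_n\right]=2\,\E\,S_{n+1-k}(X_n+a)\,.
\end{equation}

\subsection{Scaling of a single geodesic}
We quote two results. First, for every $q\geq1$,
\begin{equation}\label{moments}
\|X_n\|_q\leq C_qn^{2/3}\,,\qquad\|H_{2n}(0)+4n\|_q\leq C_qn^{1/3}\,.
\end{equation}
These are the exit point and passage time bounds for the stationary model \cite{Bh1,EmGeOr,EmJaSe}. Indeed, $-H_{2n}(0)$ is distributed as the stationary passage time to $(n,n)$, and $|X_{2n}|$ is stochastically at most twice the distance to its exit point.

Second, let $L_n(j)$ be the passage time from $\0$ to level $n$ and position $j$, without the last weight. Then, in law and locally uniformly \cite{BaGaZh,DaVi2},
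\begin{equation}\label{airy}
\frac{L_n(2n^{2/3}u)-2n}{2n^{1/3}}\longrightarrow\cA(u)-u^2\,.
\end{equation}

We also use an elementary bound. Let $\zeta_i$ be independent and centred, with $\|\zeta_i\|_q\leq C_q(1+|i|)^\alpha$ for all $q$, where $\alpha\geq0$. Let $R\geq0$ satisfy $\|R\|_q\leq C_qn^{2/3}$ for all $q$, with arbitrary dependence on the $\zeta_i$. Then
\begin{equation}\label{stopped}
\Big\|\max_{-R\leq i\leq j\leq R}|\zeta_i+\dots+\zeta_j|\Big\|_q\leq C_q'\,n^{(2\alpha+1)/3}\,.
\end{equation}
To see this, split according to the least $k\geq0$ with $R\leq2^kn^{2/3}$. By the inequalities of H\"older, Doob and Rosenthal, the term $k\geq1$ is at most $C(2^kn^{2/3})^{\alpha+1/2}\P(R>2^{k-1}n^{2/3})^{1/(2q)}$, and these terms are summable.

\begin{lem}\label{lem:beta}
The function $\beta$ is even and continuous, and $\E X_n^2\sim4n^{4/3}\E U^2$. For $k\in\{0,1\}$ and every $K$, uniformly in $|a|\leq Kn^{2/3}$ with $a\not\equiv k$,
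$$\E\left[\Delta_k(a)X_n\right]=4n^{1/3}\left(\beta\left(a/(2n^{2/3})\right)+o(1)\right).$$
\end{lem}

\begin{proof}
By (H1), $X_n$ maximizes $L_n+S_n$, and the two summands are independent. Donsker's theorem, \eqref{airy}, the tightness in \eqref{moments} and the uniqueness of $U$ give
$$\left(\frac{X_n}{2n^{2/3}}\,,\,\frac{S_n(2n^{2/3}\,\cdot)}{2n^{1/3}}\right)\longrightarrow(U,B)\quad\mbox{ in law.}$$
As $|X_{n+1}-X_n|=1$, the same holds with $S_{n+1}$ in place of $S_n$. If $a/(2n^{2/3})\to v$, then $S_{n+1-k}(X_n+a)/(2n^{1/3})$ converges in law to $B(U+v)$, and it is bounded in $L^2$ by \eqref{stopped}. Now use \eqref{transport1}. The limit holds along every such sequence, so it is continuous in $v$ and the convergence is locally uniform. Evenness comes from exchanging the axes, and the second moment from \eqref{moments}.
\end{proof}

By Fatou's lemma, $U$ and $\sup_{|u|\leq|U|+K}|B(u)|$ have all moments. This justifies the uses of Fubini's theorem below.

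\subsection{The value of $\beta(0)$}
The next argument is a Green--Kubo computation, as used for the exclusion process in \cite{QuVa}. Its covariance formula is of the type found in \cite{BaCaSe}.

\begin{lem}\label{lem:gk}
We have $\beta(0)=\frac83\,\E U^2>0$.
\end{lem}

\begin{proof}
For odd $i$ and $j\equiv n$, put
$$C_n(j):=\E[\Delta_0(i)\Delta_n(i+j)]\,,\qquad D_n(j):=\E[|\Delta_0(i)|\,\Delta_n(i+j)]\,.$$
The variable $\Delta_0(i)$ is a Lipschitz function of the increments $\Delta_n(b)$ and of the weights below level $n$, which are independent of them. By \eqref{dual},
$$\frac{\partial\Delta_0(i)}{\partial\Delta_n(b)}=\1\{X_n^{i-1}<b<X_n^{i+1}\}=\1\{\hat X_n=i-b\}\,,\qquad\Delta_n(b)=-\hat\Delta_1(0)\,.$$
For the density $\frac14e^{-|u|/2}$, integration by parts gives
$$\E[\Delta F(\Delta)]=\E[(2|\Delta|+4)F'(\Delta)]\,,\qquad\E[(|\Delta|-2)F(\Delta)]=\E[2\Delta F'(\Delta)]\,.$$
Also, (H1) and (H2) give $D_n(j)=-\E[|\Delta_n(b)|\,\Delta_0(b+j)]$. Hence
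\begin{equation}\label{CD}
C_n(j)=\E\left[2|\Delta_1(0)|+4\,;\,X_n=-j\right],\qquad D_n(j)=2\,\E\left[\Delta_1(0)\,;\,X_n=j\right].
\end{equation}
In particular $\sum_jC_n(j)=8$. We compute $v_n:=\sum_jj^2C_n(j)$ in two ways.

By (H1), $\Delta_0(i)$ equals
$$\tfrac12\left(\Delta_1(i+1)+\Delta_1(i-1)\right)+\tfrac12\left(|\Delta_1(i+1)|-|\Delta_1(i-1)|\right)$$
plus the difference of two weights at level $0$. Therefore
$$C_{n+1}(j)=\tfrac12\left(C_n(j-1)+C_n(j+1)\right)+\tfrac12\left(D_n(j-1)-D_n(j+1)\right).$$
Multiply by $j^2$ and sum. By \eqref{CD} and Lemma \ref{lem:beta},
$$v_{n+1}-v_n=8+4\,\E[\Delta_1(0)X_n]=(16\beta(0)+o(1))\,n^{1/3}\,,$$
so $v_n/n^{4/3}\to12\beta(0)$.

On the other hand, \eqref{CD} gives $v_n=8\,\E X_n^2+2\,\E[(|\Delta_1(0)|-2)X_n^2]$. Apply \eqref{transport} to the last expectation. Since $\psi$ is centred, we may replace $\1\{X_n<b\}$ by $\1\{X_n<b\}-\1\{0<b\}$. We get the mean of a sum of the terms $\pm4b(|\Delta_n(b)|-2)$ over the $b$ between $0$ and $X_n$. This is $O(n)$ by \eqref{stopped} with $\alpha=1$. Hence $v_n/n^{4/3}\to32\,\E U^2$.

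Finally, $\E U^2>0$ because $\P(\cF(1)>\cF(0))>0$.
\end{proof}

\subsection{Proof of the limit law}

\begin{lem}\label{lem:limit}
Let $n\to\infty$, and let $m=m(n)\geq1$ satisfy $mn^{-2/3}\to\ell\in[0,\infty)$. Then both
$$\frac{q_n(m)}{mn^{-2/3}}\qquad\mbox{and}\qquad\frac{\P(T_m>n/2)}{mn^{-2/3}}$$
converge to $p(\ell)/\ell$, which is read as $\frac23\beta(0)$ when $\ell=0$.
\end{lem}

\begin{proof}
The walker reaches level $k$ at time $t_k=-H_k(X_k)$. By \eqref{moments} and \eqref{stopped}, $\|t_k-2k\|_q\leq C_qk^{1/3}$. Apply also the first bound in \eqref{moments} to the geodesic from each of the $O(n^2)$ sites that the walker can visit up to level $2n$. Markov's inequality and a union bound give an event, of probability $1-O(n^{-q})$ for every $q$, on which
\begin{equation}\label{good}
|t_k-2k|\leq n^{7/20}\,,\qquad|X_k|\leq n^{3/4}\,,\qquad|X_{k+j}-X_k|\leq n^{3/10}
\end{equation}
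for all $k\leq2n$ and $0\leq j\leq n^{2/5}$. On this event $|Q_{2n}-X_n|\leq n^{3/10}$. As the walker jumps at rate at most $2$, it follows that $\|Q_{2n}-X_n\|_2=O(n^{3/10})$.

Take $\yy=(m,-m)$ and $\tau=\tau_\yy$. The variable
$$\xi:=H(\yy)=\sum_{i=1}^m\Delta_0(2i-1)$$
satisfies $\|\xi\|_q\leq C_qm^{1/2}$. Use Theorem \ref{thm:identity} with
$$t=2n\,,\qquad s=m^{1/2}n^{1/4}\,,\qquad\Phi(u)=u\vee(-s)\,.$$
We have $\P(\xi\leq-s)=O(n^{-q})$ for every $q$, and $\|Q_s\|_2=O(s)$. So the Cauchy--Schwarz inequality gives
$$\E[\tau\wedge2n]=\E[\xi X_n]+O(mn^{3/10})\,.$$
Fix $u>0$, replace $n$ by $\lfloor un\rfloor$, and apply Lemma \ref{lem:beta} to each term of $\xi$:
\begin{equation}\label{integrated}
\frac{\E[\tau\wedge2un]}{mn^{1/3}}\longrightarrow\Lambda(u):=4u^{1/3}\int_0^1\beta(\theta\ell u^{-2/3})\,d\theta\,.
\end{equation}
If $\ell>0$ then $\Lambda(u)=\frac{4u}\ell\int_0^{\ell u^{-2/3}}\beta$. So in all cases $\Lambda$ is continuously differentiable, with $\Lambda'(1)=2p(\ell)/\ell$. The left side of \eqref{integrated} is concave in $u$, hence its derivative converges as well:
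$$\frac{\P(\tau>2un)}{mn^{-2/3}}\longrightarrow\frac12\Lambda'(u)\,.$$

By translation, we may realize $T_m$ as $m$ plus the second coordinate of $\cc(\0,\yy)$. Fix $\epsilon\in(0,1/2)$. On the event \eqref{good}, for large $n$, each of $\{X_n^0\neq X_n^{2m}\}$ and $\{T_m>n/2\}$ contains $\{\tau>2(1+\epsilon)n\}$ and is contained in $\{\tau>2(1-\epsilon)n\}$. The complement of \eqref{good} has probability $o(n^{-2/3})$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:law} and \ref{thm:slow}]
By \eqref{defp} and Lemmas \ref{lem:beta} and \ref{lem:gk}, $p$ is continuous and $p(\ell)/\ell\to\frac23\beta(0)=\lambda>0$ as $\ell\to0$. It is nondecreasing, because $q_n(m)$ is nondecreasing in $m$. Hence $p(\ell)/\ell$ is continuous and positive on $[0,\infty)$. If $X_n^0=X_n^{2m}$, then one of the two geodesics has moved by at least $m$. So $1-p(\ell)\leq2\P(|U|\geq\ell/2)$, which tends to zero as $\ell\to\infty$.

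For the uniform statement, consider any sequence $(m,N)$ with $N\to\infty$ along which $m(2N)^{-2/3}\to\ell\in[0,\infty]$. If $\ell<\infty$, the ratio tends to $1$ by Lemma \ref{lem:limit} with $n=2N$. If $\ell=\infty$, numerator and denominator both tend to $1$, since $T_m$ is nondecreasing in $m$ by planarity. The remaining assertions follow by substitution.
\end{proof}

\subsection{Proof of the bounds for fast coalescence}
We use three standard facts about $\cA$.
\begin{itemize}
\item[(A1)] Given the second curve of the parabolic Airy line ensemble and the values at the ends of an interval, $\cA(u)-u^2$ is a Brownian bridge of variance $2$ conditioned to stay above that curve \cite{CoHa}.
\item[(A2)] The oscillation of $\cA$ on a unit interval exceeds $x$ with probability at most $Ce^{-x^2/C}$ \cite{DaVi1}. The same bound holds for $\P(\cA(0)<-x)$, and $\cA(0)$ has all moments.
\item[(A3)] $\cA(u)$ is the top point at time $u$ of the determinantal process with the extended Airy kernel \cite{Jo}.
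\end{itemize}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:fast}]
Let $I$ be a block of positions at level $n$. Suppose that $L_n+S_n$ exceeds its maximum over $I$ at some $j^-$ to the left of $I$ and at some $j^+$ to the right of $I$. A path from $i\geq0$ to $j\in I$ meets every path from $0$ to $j^+$. Exchanging tails shows that $j^+$ is also strictly better than $j$ for the starting point $i$. The same holds for $i\leq0$ with $j^-$. So $\cZ_n\cap I=\emptyset$. By \eqref{void}, \eqref{airy} and Lemma \ref{lem:limit}, with $c:=\ell/2+1$,
\begin{equation}\label{twin}
1-p(\ell)\geq\P\Big(\max_{|u|\leq c-1}\cF(u)<\cF(-c)\wedge\cF(c)\Big).
\end{equation}

Define
$$\phi(u):=\left(c/3-\big||u|-c\big|\right)_+^2\,,\qquad f(u):=\phi(u)-u^2\,,$$
$$\chi(u):=-f(|u|\wedge c)+c\,(|u|\wedge c-c+1)_+\,.$$
The profile $f$ consists of the parabola and some of its tangent lines, as in \cite{GaHe}. The sum $f+\chi$ vanishes on $[1-c,c-1]$ and equals $c$ at $\pm c$. So the event in \eqref{twin} occurs if
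$$\|\cA-\phi\|\leq c/5\quad\mbox{ and }\quad\|B-\chi\|\leq c/5\,,$$
where $\|\cdot\|$ is the supremum norm on $[-2c,2c]$.

The events $\{\|\cA\|\leq c/5\}$ and $\{\|B\|\leq c/5\}$ have probability tending to one. Both $\phi'$ and $\chi'$ have total variation $O(c)$. Adding $\phi\geq0$ preserves the constraint in (A1). Hence the Cameron--Martin formula gives
\begin{align*}
\P(\|\cA-\phi\|\leq c/5)&\geq\E\Big[\exp\Big\{\frac12\int(\cA(u)-u^2)\,d\phi'(u)-\frac14\int\phi'^2\Big\};\|\cA\|\leq c/5\Big]\\
&\geq\exp\Big\{-\int\phi-\frac14\int\phi'^2-O(c^2)\Big\}=\exp\Big\{-\frac{8}{81}c^3-O(c^2)\Big\}.
\end{align*}
For $u\in(0,c-1)$ we have $\chi'(u)=2\min\{u,2c/3\}$. In the same way,
$$\P(\|B-\chi\|\leq c/5)\geq\exp\Big\{-\frac14\int\chi'^2-O(c^2)\Big\}=\exp\Big\{-\frac{40}{81}c^3-O(c^2)\Big\}.$$
By independence, $1-p(\ell)\geq\exp\{-\frac{16}{27}c^3-O(c^2)\}=\exp\{-\frac2{27}\ell^3-O(\ell^2)\}$.
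\end{proof}

\begin{lem}\label{lem:laplace}
Let $c_1,c_2\geq0$ be integers and $\kappa_i:=2c_i/3$. Then
$$\E\exp\{\kappa_1\cA(-c_1)+\kappa_2\cA(c_2)\}\leq C\exp\{(\kappa_1^3+\kappa_2^3)/12\}\,.$$
\end{lem}

\begin{proof}
Bound each $e^{\kappa\cA(u)}$ with $\kappa>0$ by the sum of $e^{\kappa x}$ over all points $x$ of the process in (A3) at time $u$. We use the identity \cite{Ok}
\begin{equation}\label{okounkov}
\int_\R e^{\kappa x}\Ai(x+a)^2\,dx=(4\pi\kappa)^{-1/2}e^{\kappa^3/12-\kappa a}\,.
\end{equation}
Integrating over $a>0$ shows that one such sum has mean $(4\pi\kappa^3)^{-1/2}e^{\kappa^3/12}$. This settles the case $c_1c_2=0$.

Otherwise let $d:=c_1+c_2$. The two-point intensity at times $d$ apart is the product of the one-point intensities plus
$$\int_0^\infty da\int_{-\infty}^0db\ e^{-d(a-b)}\Ai(x+a)\Ai(x+b)\Ai(y+a)\Ai(y+b)\,.$$
Integrate this term against $e^{\kappa_1x+\kappa_2y}$, and use the Cauchy--Schwarz inequality in $x$ and in $y$. By \eqref{okounkov} and $\kappa_1+\kappa_2=2d/3$, the result is at most
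$$Ce^{(\kappa_1^3+\kappa_2^3)/12}\int_0^\infty da\int_{-\infty}^0db\ e^{-d(a-b)-d(a+b)/3}\,.$$
The double integral equals $9/(8d^2)$, which is bounded.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:fast}]
Put $\Psi(\ell):=2\int_0^\ell\beta$. By \eqref{integrated}, $\Psi(\ell)$ is the limit of $\E[\tau\wedge2n]/(2n)$, so $0\leq\Psi\leq1$. The derivative of $u\mapsto u\Psi(\ell u^{-2/3})$ is $p(\ell u^{-2/3})$. Thus, for $\epsilon\in(0,1)$,
$$1-\Psi(\ell)=\int_0^1\left(1-p(\ell u^{-2/3})\right)du\geq\epsilon\left(1-p(\ell(1-\epsilon)^{-2/3})\right),$$
and $\Psi(\infty)=1$. It is therefore enough to show that
\begin{equation}\label{goal}
\Big|\int_\ell^{\ell+1}\beta\Big|\leq\exp\left\{-\tfrac{2}{27}\ell^3+O(\ell^{11/4})\right\}.
\end{equation}

\noindent\emph{Step 1: two distant peaks.} Let $g_x:=B(x+1)-B(x)$. Then
$$\int_\ell^{\ell+1}\beta=\E\int_\ell^{U+\ell}g_x\,dx=\int_\R\E[g_x\,;\,U>x-\ell]\,dx\,.$$
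Replacing $B(u)$ by $B(u)-2g_x\min\{(u-x)_+,1\}$ changes the sign of $g_x$ and preserves the law of the increments. If $U^x$ is the new maximizer, then
$$\E[g_x\,;\,U>x-\ell]=\tfrac12\,\E\left[g_x\left(\1\{U>x-\ell\}-\1\{U^x>x-\ell\}\right)\right].$$
The two maximizers agree if both are at most $x$. So when the indicators differ, there are points $u_1\leq x-\ell$ and $u_2>x$ with $\cF(u_i)\geq\max\cF-2|g_x|$. Let $k_1=\lfloor u_1\rfloor$, $k_2=\lceil u_2\rceil$ and $R=|k_1|\vee|k_2|$. Then $R\geq\ell/2$ and $|x|\leq R$.

Let $\cO_R$ be the event that, within $[-R-1,R+1]$, we have $\cA\geq-R^{7/4}$ and both $\cA$ and $B$ oscillate by at most $R^{7/4}$ on every unit interval. By (A2), $\P(\cO_R^c)\leq C\exp\{-R^{7/2}/C\}$. Define
$$E(k_1,k_2):=\cO_R\cap\left\{\cF(k_1)\wedge\cF(k_2)\geq\max\cF-5R^{7/4}\right\}.$$
For large $\ell$ we have shown that
\begin{equation}\label{pairs}
\Big|\int_\ell^{\ell+1}\beta\Big|\leq C\sum_{k_2-k_1\geq\ell}R\left(R^{7/4}\,\P(E(k_1,k_2))+\P(\cO_R^c)^{1/2}\right).
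\end{equation}

\noindent\emph{Step 2: an exponential bound.} Put $c_1:=(-k_1)_+$, $c_2:=(k_2)_+$ and $\kappa_i:=2c_i/3$. The signed measure
$$\mu:=\kappa_1\delta_{-c_1}+\kappa_2\delta_{c_2}-\1_{[-\kappa_1,\kappa_2]}(u)\,du$$
has total mass zero. On $E(k_1,k_2)$ we have
$$\int\cF\,d\mu\geq-CR^{11/4}\qquad\mbox{and}\qquad\int_{-\kappa_1}^{\kappa_2}\cA\geq-CR^{11/4}\,.$$
By Markov's inequality and independence,
$$\P(E(k_1,k_2))\leq e^{CR^{11/4}}\,e^{-\int u^2d\mu}\ \E e^{\int Bd\mu}\ \E e^{\kappa_1\cA(-c_1)+\kappa_2\cA(c_2)}\,.$$
Here
$$-\int u^2d\mu=\sum_i\left(\frac{\kappa_i^3}3-\kappa_ic_i^2\right),\qquad\log\E e^{\int Bd\mu}=\sum_i\left(\frac{\kappa_i^3}3+\kappa_i^2(c_i-\kappa_i)\right).$$
Lemma \ref{lem:laplace} adds $\sum_i\kappa_i^3/12$ to the exponent, and the three contributions sum to $-\frac8{27}(c_1^3+c_2^3)$. Hence
$$\P(E(k_1,k_2))\leq\exp\left\{-\tfrac8{27}(c_1^3+c_2^3)+CR^{11/4}\right\}.$$
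Since $c_1+c_2\geq\ell$ and $c_1\vee c_2=R$, we have $c_1^3+c_2^3\geq\max\{\ell^3/4,R^3\}$. There are $O(R)$ pairs for each value of $R$, so \eqref{pairs} gives \eqref{goal}.
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{The Airy sheet}
Let $\cA(u,v)$ be the stationary Airy sheet, independent of $B$. Let $U(v)$ be the largest maximizer of $u\mapsto B(u)+\cA(u,v)-(u-v)^2$. This function of $v$ is nondecreasing and right-continuous.

\begin{prop}\label{prop:sheet}
For every $\ell>0$,
$$p(\ell)=\P\left(U(0)\neq U(\ell)\right)=\P\left(U(v)\in(-\ell/2,\ell/2]\mbox{ for some }v\in\R\right).$$
\end{prop}

The last expression, at $\ell=2r^{-2/3}$, is the form of $\G(r)$ conjectured in \cite{Pi}. The middle one is the probability that two semi-infinite geodesics of the directed landscape, started $\ell$ apart, have not met by time one \cite{Zh}. So Theorems \ref{thm:slow} and \ref{thm:fast} apply to the landscape, and $\lambda_1=\lambda$.

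\begin{proof}
Divide all positions by $2n^{2/3}$. By \cite{DaVi2}, the convergence \eqref{airy} holds jointly in the starting point, with the Airy sheet as the limit. As in Lemma \ref{lem:beta}, $i\mapsto X_n^i$ then converges to $U(\cdot)$ in finite-dimensional distributions.

Consider a block of $k\sim\delta n^{2/3}$ positions. By \eqref{void} and Lemma \ref{lem:limit}, it contains two points of $\cZ_n$ with probability at most
$$kq_n(1)-q_n(k)\longrightarrow\lambda\delta-p(\delta)=o(\delta)\,.$$
The same holds for $\cY_n$. Cover a bounded window by $O(1/\delta)$ overlapping blocks. We see that the points of each set in the window are $\delta/2$-separated, with probability tending to one as $n\to\infty$ and then $\delta\to0$.

The separation of $\cZ_n$ gives the first equality. The separation of $\cY_n$ means that $i\mapsto X_n^i$ has no short intervals of constancy in the window. By monotonicity and tightness, outside an event of arbitrarily small probability, every point of $\cZ_n\cap[-\ell/2,\ell/2]$ is then reached from a fixed finite grid of starting points. Hence $p(\ell)$ is at most the probability that $U(\cdot)$ visits $[-\ell/2,\ell/2]$.

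Conversely, if $U(\cdot)$ visits $(-\ell/2,\ell/2)$, it does so at a rational $v$ by right-continuity. Finite-dimensional convergence bounds the probability of this event by $p(\ell)$. The continuity of $p$ finishes the proof.
\end{proof}

\subsection{Fredholm determinants}
The process $\cH(x):=\max\cF-B(x)$ is the limit of $(-H_n(2n^{2/3}x)-2n)/(2n^{1/3})$, that is, of the stationary passage times along an antidiagonal. Baik, Ferrari and P\'ech\'e \cite{BaFePe} expressed its finite-dimensional distributions through Fredholm determinants. Its two-point distributions are enough to recover $p$.

\begin{prop}
Let $\Gamma(\ell):=\int_\R\Cov\left(\cH(x),(\cH(x+\ell)-\cH(x))^2\right)dx$. Then
$$p(\ell)=\tfrac12\Gamma'(\ell)-\tfrac13\ell\,\Gamma''(\ell)\,.$$
\end{prop}

\begin{proof}
Let $g_x:=B(x+\ell)-B(x)$. The variable $B(x)$ is uncorrelated with $g_x^2$. Gaussian integration by parts, as in \cite{Pi2}, gives
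$$\Cov(\max\cF,g_x^2)=2\int_0^\ell\E\left[g_x\left(\1\{x+a<U\}-\1\{x+a<0\}\right)\right]da\,.$$
The integral over $x$ of the last expectation is $\E\int_{-a}^{U-a}g_x\,dx=\int_{-a}^{\ell-a}\beta$. As $\beta$ is even, $\Gamma(\ell)=4\int_0^\ell(\ell-v)\beta(v)\,dv$. Now compare with \eqref{defp}.
\end{proof}

\subsection{What is left open}
As in \cite{Pi}, we have treated only the diagonal direction. Theorem \ref{thm:fast} concerns the limit law, and it does not give the sharp lattice estimate when $r$ tends to zero with $m$. Finally, Rahman and Vir\'ag \cite{RaVi} ask for the joint law of the time and the place of coalescence. The results above describe the time, but they do not determine the law of the place.

\end{document}
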